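\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\title{The size of general error locator polynomials\\ for affine-variety codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcolla, Orsini and Sala proved that every affine-variety code has multi-dimensional general error locator polynomials. We study how small these locators can be. We bound their degree and number of terms for every code, and show that the bounds have the right order for Hermitian codes over $\F_q$ with $3\le t\le q-4$ errors: the least degree is $\Theta(qt)$ and the least number of terms is $q^{\Theta(t)}$. Our main result concerns arbitrary representations. Over any fixed finite field, all affine-variety codes have locators with polynomial-size circuits if and only if every injective map computed by a Boolean circuit can be inverted by a polynomially larger circuit. The equivalence still holds for codes of length $n$ on the Gilbert--Varshamov bound and only $n^\eps$ errors. The proof also shows that decoding $d/n^{1-\eps}$ errors in a code of distance $d$ is NP-hard under randomized reductions, which was known for constant fractions of $d$.
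\end{abstract}

\section{Introduction}

The affine-variety codes of Fitzgerald and Lax \cite{FL} describe an arbitrary linear code by evaluating polynomials at the points of a variety. Extending work on cyclic codes \cite{OS}, Marcolla, Orsini and Sala \cite{MOS} proved that every such code has \emph{multi-dimensional general error locator polynomials}, or \emph{locators} for short. Locators are computed once for the code. When a syndrome is substituted in them, their roots give the coordinates of the error locations.

The theorem of \cite{MOS} gives no bound on the size of the locators. Its authors note that the method is practical only when they are small, hope that they are sparse for some families, and ask first about Hermitian codes. For cyclic codes, interpolation formulas are given in \cite{CLF}. Sparsity, and its link with decoding after preprocessing, is studied in \cite{COST}.

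Lower bounds for locators are related to the hardness of decoding. The classical results \cite{BN,DMS} concern radii beyond $d/2$, where locators are not defined. Kudria and Luo \cite{KL} recently proved Vardy's conjecture \cite{Va} under randomized reductions: decoding is NP-hard at every constant fraction of $d$. Hair and Sahai \cite{HS} proved that the minimum distance is NP-hard to approximate within $n^{1-\eps}$. In both reductions the code is built from the instance. Locators may depend on the code in any way, so here we need one code of large distance that carries exponentially many instances in its syndromes.

In this paper we give a quantitative form of the existence theorem of \cite{MOS}, and we find the exact condition under which it holds with polynomial size. The sections are as follows.

\begin{itemize}
\item[-] Section \ref{prel} fixes the notation and recalls the results that we use.

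\item[-] In Section \ref{upper} we construct locators of bounded degree and with a bounded number of terms for every code (Theorem \ref{exist}). This part is elementary.

\item[-] In Section \ref{rigid} we introduce \emph{rigid schemes}. They encode messages by sparse vectors, so that every light vector obeying the linear constraints is exactly a combination of few encodings. The section ends with their existence, Proposition \ref{main-rigid}.

\item[-] Section \ref{proof} proves Proposition \ref{main-rigid}. Several ideas come from earlier work. Tables of labels tied by projections, and their recursive composition, go back to \cite{DKRS}. From \cite{HS} we take the use of lossless maps along the lines of a grid (obtained there from \cite{KT}), and the device of following uniquely matched labels. There it serves to extract one assignment from a light vector. We need to account for the whole vector, and our proof does not rely on the results of \cite{HS}.

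\item[-] Section \ref{circuits} contains the main result, Theorem \ref{main}. Polynomial-size locators exist for all codes if and only if there are no injective one-way functions in the worst-case, non-uniform sense. In particular they do not exist unless integers can be factored by polynomial-size circuits. We also replace the constant of \cite{KL} by $n^{1-\eps}$ (Corollary \ref{bdd}).

\item[-] In Section \ref{herm} we prove unconditionally that the locators of Hermitian codes are not sparse (Theorem \ref{hermitian}).

\item[-] Section \ref{conc} lists what remains open.
\end{itemize}

\section{Preliminaries}\label{prel}

\subsection{Affine-variety codes and locators}

Let $I\subset\F_q[x_1,\dots,x_m]$ be an ideal containing the field equations, with $\cV(I)=\{P_1,\dots,P_n\}$. Let $b_1,\dots,b_r$ be a basis of a subspace $L$ of the quotient ring. The code $C=C^\perp(I,L)$ has parity-check matrix $(b_\rho(P_j))$. Every linear code of length $n$ arises in this way on any $n$ distinct points, by interpolating the rows of a parity-check matrix \cite{FL}.

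Let $d$ be the distance of $C$, and let $t\ge1$ with $2t<d$. A syndrome is \emph{correctable} if it comes from an error of weight at most $t$. There are
\[
B=\sum_{j\le t}\binom nj(q-1)^j
\]
correctable syndromes. As in \cite{MOS}, we fix a \emph{ghost point} $P_0\in\F_q^m\setminus\cV(I)$. For a correctable $\mathbf s$, let $E(\mathbf s)$ be the set of error locations, together with $P_0$ if there are fewer than $t$ errors. Thus $1\le|E(\mathbf s)|\le t$. Let $t_i$ be the minimum of $t$ and the number of distinct $i$-th coordinates among $P_0,\dots,P_n$. We write $S=\{s_1,\dots,s_r\}$, and $P_{<i}$ for the first $i-1$ coordinates of $P$.

\begin{definition}[\cite{MOS}]\label{loc}
Polynomials $\cL_i\in\F_q[S,x_1,\dots,x_i]$, $1\le i\le m$, are \textbf{locators} of $C$ for $t$ errors if
\begin{itemize}
\item $\cL_i$ is monic of degree $t_i$ in $x_i$;
\item for every correctable $\mathbf s$ and every $P\in E(\mathbf s)$, the roots of $\cL_i(\mathbf s,P_{<i},x_i)$ are exactly the $i$-th coordinates of the points $P'\in E(\mathbf s)$ with $P'_{<i}=P_{<i}$.
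\end{itemize}
\end{definition}

The main theorem of \cite[Section 7]{MOS} states that locators exist and can be found in a Gr\"obner basis of a suitable non-radical ideal. By induction on $i$, for correctable $\mathbf s$ and any point $P$,
\begin{equation}\label{test}
P\in E(\mathbf s)\iff \cL_i(\mathbf s,P_{<i+1})=0\ \text{ for all }i .
\end{equation}

\subsection{Circuits}

Gates have fan-in at most two, and the size of a circuit counts its inputs. The \emph{circuit size} of a set of locators is the least size of an arithmetic circuit over $\F_q$ that computes all of them. It is polynomially bounded by the size of any sparse or nested expression for them. A \emph{decoder} for $(C,t)$ is a Boolean circuit that maps each correctable syndrome to its error.

We consider the following statement.
\begin{quote}
\textbf{(Inv)} There is a constant $c$ such that every injective map $\{0,1\}^a\to\{0,1\}^b$ computed by a Boolean circuit of size $\sigma\ge2$ has a left inverse computed by a circuit of size at most $\sigma^c$.
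\end{quote}
It follows from $\mathrm{NP}\subset\mathrm{P/poly}$. It implies $\mathrm{UP}\subset\mathrm{P/poly}$, where UP is the class of NP languages with at most one witness per input (compare \cite{GS}). To see this, invert the map that sends (input, witness) to the input when the witness is valid, and to a marked copy of the pair otherwise. In particular, (Inv) gives polynomial-size circuits for factoring.

\subsection{Expanders from polynomials}

\begin{theorem}[{\cite[Theorem 3.3]{GUV}}]\label{guv}
Let $\mathcal E\in\F_Q[Y]$ be irreducible of degree $D$, and let $h\ge2$, $j\ge1$. For $a\in\F_Q$ and $f\in\F_Q[Y]$ of degree less than $D$, put
\[
\varphi_a(f)=\big((f^{h^i}\bmod \mathcal E)(a)\big)_{0\le i<j}.
\]
For every set $T$ of at most $h^j$ such polynomials, there are at least $\big(Q-(D-1)(h-1)j\big)|T|$ distinct pairs $(a,\varphi_a(f))$ with $a\in\F_Q$ and $f\in T$.
\end{theorem}

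If $h$ and $Q$ are powers of $2$, the maps $\varphi_a$ are $\F_2$-linear, as observed in \cite{Ch}. If $Q=h^2$, they are $\F_h$-linear. In characteristic $2$, $\mathcal E$ can be found in deterministic polynomial time \cite{Sh}.

\section{Locators of bounded size}\label{upper}

Interpolation was used for cyclic codes in \cite{CLF}. Interpolating with standard monomials gives the following bounds. We use the lexicographic order with $S<x_1<\dots<x_m$.

\begin{theorem}\label{exist}
Every affine-variety code has locators in which the coefficient of each power of $x_i$ in $\cL_i$ has at most $tB$ terms and total degree at most $(q-1)\log_q(tB)$.

Moreover, let $G_0$ be the reduced Gr\"obner basis of the vanishing ideal of the correctable syndromes. Then $G_0\cup\{\cL_1,\dots,\cL_m\}$ is the reduced Gr\"obner basis of an ideal whose variety is $\{(\mathbf s,P):\mathbf s\text{ correctable},\ P\in E(\mathbf s)\}$.
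\end{theorem}

\begin{proof}
Let $\Sigma_i$ be the set of tuples $(\mathbf s,P_{<i})$ with $\mathbf s$ correctable and $P\in E(\mathbf s)$, so that $|\Sigma_i|\le tB$. For each tuple, Definition \ref{loc} prescribes a set $R$ of roots with $1\le|R|\le t_i$. Fix an ordering of $\F_q$, and attach to the tuple the polynomial
\begin{equation}\label{canon}
(x_i-\min R)^{t_i-|R|}\prod_{a\in R}(x_i-a).
\end{equation}
Each coefficient of \eqref{canon} is a function on $\Sigma_i$. It therefore agrees with a combination of the $|\Sigma_i|$ standard monomials of the vanishing ideal of $\Sigma_i$. We take these combinations as the coefficients of $\cL_i$.

A standard monomial has exponents $\alpha_j\le q-1$, and its $\prod(\alpha_j+1)$ divisors are standard. By concavity, $\log_q(\alpha_j+1)\ge\alpha_j/(q-1)$. Hence $\sum\alpha_j\le(q-1)\log_q(tB)$.

The leading term $x_i^{t_i}$ of $\cL_i$ is coprime to all the other leading terms, so we have a Gr\"obner basis. It is reduced because $G_0$ and $\cL_1,\dots,\cL_{i-1}$ vanish on $\Sigma_i$, so their leading terms divide no monomial used in $\cL_i$. The variety is given by \eqref{test}.
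\end{proof}

\begin{proposition}\label{dec}
The least circuit size of locators for $(C,t)$ and the least size of a decoder for $(C,t)$ are each bounded by a polynomial in the other and in $n,m,q$.
\end{proposition}

\begin{proof}
Given locators, we evaluate \eqref{test} at the $n$ points to find the error locations. Gaussian elimination then gives the error values.

Given a decoder, a polynomially larger Boolean circuit computes the coefficients of \eqref{canon} from $(\mathbf s,P_{<i})$. The conversions between an element of $\F_q$ and its bits are polynomial maps with circuits of size polynomial in $q$. Boolean gates are simulated by $xy$ and $1-x$. We obtain arithmetic circuits for polynomials with the required values on $\Sigma_i$, and we use these as the coefficients of $\cL_i$.
\end{proof}

\section{Rigid schemes}\label{rigid}

In this section and the next we fix $0<\eps\le1/10$ and an integer $k$ that is large in terms of $\eps$. We put
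\[
K=2^{(1-4\eps)k}.
\]
Logarithms are in base $2$. The letter $c$ and all implied constants depend only on $\eps$, and $c$ may change from line to line.

\subsection{Measures and lossless families}

A \emph{measure} on a finite set $\Sigma$ is a function $\mu:\Sigma\to\F_q$. Its \emph{size} $|\mu|$ is the cardinality of its support, and $[w]$ is the unit mass at $w$. For a map $\varphi$ defined on $\Sigma$, the \emph{image} $\varphi_*\mu$ is obtained by summing $\mu$ over the fibres of $\varphi$. Clearly $|\varphi_*\mu|\le|\mu|$.

\begin{definition}
A family $(\varphi_a)_{a\in U}$ of maps on $\Sigma$ is \textbf{$\eta$-lossless} if every $T\subset\Sigma$ with $|T|\le4K$ has subsets $T_a$ such that $\varphi_a$ is injective on $T_a$, and each $w\in T$ lies in $T_a$ for at least $(1-\eta)|U|$ values of $a$. We say that $a$ \emph{keeps} the elements of $T_a$.
\end{definition}

\begin{lemma}\label{loss}
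Let $(\varphi_a)$ be $\eta$-lossless on $\Sigma$.
\begin{itemize}
\item[i)] If $|\mu|\le4K$, then $\avg_a|\varphi_{a*}\mu|\ge(1-2\eta)|\mu|$.
\item[ii)] The family $(\varphi_a\times\mathrm{id})$ is $\eta$-lossless on $\Sigma\times\Sigma'$, for any finite set $\Sigma'$.
\item[iii)] Applying $\varphi_a$ to every entry gives a $p\eta$-lossless family on $\Sigma^p$.
\item[iv)] Suppose that $\Sigma=\F_2^k$, that the $\varphi_a$ are linear, and that $g_a:\F_2^b\to\ker\varphi_a$ are linear and injective. Then the maps $(w,v)\mapsto w+g_a(v)$ form an $\eta$-lossless family.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $T=\supp\mu$. An element of $T\setminus T_a$ shares its image with at most one element of $T_a$. So at least $|T|-2|T\setminus T_a|$ elements of $T$ are alone in their fibres. Now average over $a$.

ii) Apply the definition for each value of the second entry.

iii) For each prefix occurring in $T$, apply the definition to the set of entries that follow it. Keep a tuple if all its entries are kept. Two kept tuples have different images at the first position where they differ.

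iv) Apply the definition to the set of first entries, and keep $(w,v)$ if $w$ is kept. Suppose that two kept pairs have the same image. Applying $\varphi_a$ gives $w=w'$, and then $v=v'$.
\end{proof}

\begin{lemma}\label{cond}\leavevmode
\begin{itemize}
\item[i)] If $N\ge1$, $0<\eta<1$ and $Nk/\eta\le2^{\eps^2k/4}$, there is an $\eta$-lossless family of at most $(Nk/\eta)^c$ linear maps $\F_2^N\to\F_2^{\lfloor(1-2\eps)k\rfloor}$.
\item[ii)] If $h\ge2$ is a power of $2$ and $p=2\lceil k/\log h\rceil$, there is a $(Dp/h)$-lossless family of $h^2$ linear maps $\F_h^D\to\F_h^p$ over $\F_h$.
\end{itemize}
\end{lemma}

\begin{proof}
In Theorem \ref{guv}, suppose that $h^j\ge4K$. By Hall's theorem, we can assign to each $f\in T$ at least $Q-Dhj$ of its pairs $(a,\varphi_a(f))$, with no pair assigned twice. So the family is $(Dhj/Q)$-lossless.

For ii), take $Q=h^2$ and $j=p/2$.

For i), take $D=N$, $e'=\lceil\log(Nk/\eta)\rceil$, $e=\lceil e'/\eps\rceil$, $h=2^e$, $Q=2^{e+e'}$ and $j=\lceil\log(4K)/e\rceil\le k$. Then $Dhj/Q\le\eta$ and $e\le\eps k/4+O(1)$. The output has
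\[
j(e+e')\le(1+\eps)\big(\log(4K)+e\big)\le(1-2\eps)k
\]
bits.
\end{proof}

For each $\F_2$-space $M$ of dimension $N\le2^{\eps^2k/8}$ we fix a $\frac14$-lossless family $(\psi_a)$ as in Lemma \ref{cond} i), taking the zero map if $N=0$. We call its members the \emph{hash maps} of $M$. By Lemma \ref{loss} i), a measure $\nu$ on $M$ satisfies
\begin{equation}\label{hash}
|\nu|\le4K\ \Longrightarrow\ |\nu|\le2\max_a|\psi_{a*}\nu| .
\end{equation}
In particular, two measures of size at most $2K$ with the same images under all hash maps are equal.

\subsection{Views and schemes}

A \emph{view} of $M$ is an $\F_2$-linear map $V$ defined on $M$. Its \emph{labels} are the elements of $V(M)$, and its \emph{dimension} is $\dim V(M)$. We write $(V,W)$ for the view $z\mapsto(V(z),W(z))$. We say that $V$ is a \emph{quotient} of $W$ if $\ker W\subset\ker V$. There is then a natural map from the labels of $W$ onto those of $V$.

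A \emph{scheme} is a finite list $\Phi$ of views. It \emph{covers} $V$ if $V$ is a quotient of one of its members. A \emph{family} on $\Phi$ assigns to each $W\in\Phi$ a measure $\mu_W$ on its labels. The family is \emph{consistent} if, for all $W,W'\in\Phi$, the measures $\mu_W$ and $\mu_{W'}$ have the same image on the \emph{common quotient} $M/(\ker W+\ker W')$. In that case $\mu_V$ is well defined for every covered $V$, and $|\mu_V|\le|\mu_W|$ whenever $V$ is a quotient of $W$. Any measure $\nu$ on $M$ \emph{induces} the consistent family $(W_*\nu)$.

\begin{definition}
A scheme is \textbf{rigid} if every consistent family with all sizes at most $K$ is induced by a measure of size at most $2K$.
\end{definition}

The identity map alone is a rigid scheme, but it has $2^{\dim M}$ labels. The point of the next result is that each view has only $K^{1+O(\eps)}$ labels, even when $\dim M$ is a power of $K$.

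\begin{proposition}\label{main-rigid}
Let $M$ have dimension $N$, with $1\le N\le2^{\eps^2k/8}$, and let $\chi_1,\dots,\chi_J$ ($J\ge1$) be views of dimension at most $k$. There is a rigid scheme that covers the $\chi_j$ and the hash maps of $M$, and that consists of at most $JN^c2^{k^{4/5}}$ views, each of dimension at most $(1+2\eps)k$. It can be computed in time polynomial in $J$ and $2^k$.
\end{proposition}

\section{Proof of Proposition \ref{main-rigid}}\label{proof}

\subsection{Preliminaries of proof}

\begin{remark}\label{union}
A union of rigid schemes, each covering the hash maps of $M$, is rigid. Indeed, the measures provided by the separate schemes have the same images under the hash maps, so they coincide by \eqref{hash}. It is therefore enough to treat $J=1$, and we write $\chi=\chi_1$.
\end{remark}

We identify $M$ with $\F_2^N$, with coordinates $z_1,\dots,z_N$. The \emph{truncations} of a view $\sigma$ are the views
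\[
\sigma^{(i)}(z)=\sigma(z_1,\dots,z_i,0,\dots,0),\qquad0\le i\le N .
\]
Note that $\sigma^{(i)}$ is a quotient of $(\sigma^{(i-1)},z_i)$.

\begin{definition}
A \textbf{grid} of order $\ell$ consists of finite sets $U\subset U'$ and of views $\Pi_u$ and $\Lambda_{j,u}$, for $u\in(U')^\ell$ and $1\le j\le\ell$, with the following properties.
\begin{itemize}
\item[(G1)] $\Lambda_{j,u}$ does not depend on $u_j$, and $\Pi_u$ is a quotient of it. When $u_j$ runs over $U$ and the other entries are fixed, the maps from the labels of $\Lambda_{j,u}$ to those of $\Pi_u$ form an $\eta$-lossless family, where $\eta=(6\ell N)^{-3}$.
\item[(G2)] For all $u\in U^\ell$ and all $i$, the view $(\Pi_u,z_i)$ is a quotient of some $\Lambda_{j,u'}$.
\end{itemize}
\end{definition}

For each $u\in U^\ell$, choose $N$ linear forms $\sigma_{u,1},\dots,\sigma_{u,N}$ whose common kernel is $\ker\Pi_u$. Let $X$ be any further set of views. The \emph{tags} are the truncations of the forms $\sigma_{u,l}$ and of the members of $X$. The \emph{scheme of the grid and $X$} consists of all the views
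\[
(\Lambda_{j,u},\sigma,z_i),\qquad u\in(U')^\ell,\quad1\le j\le\ell,\quad\sigma\text{ a tag},\quad1\le i\le N .
\]
It covers $X$ and every $\Pi_u$.

\subsection{Sketch of proof}

\begin{itemize}
\item \textbf{Step I.} On the scheme of a grid, no measure of a small consistent family is much larger than the average measure on the $\Pi_u$. So most labels of $\Pi_u$ extend in only one way, and each of these spells out a message. Subtracting these messages and repeating accounts for the whole family.
\item \textbf{Step II.} For $N\le k^{7/4}$, a grid of sums has few views, all of small dimension.
\item \textbf{Step III.} For larger $N$, a grid of matrices has views of dimension at most $N^{19/20}$. We replace each of them recursively by a rigid scheme.
\end{itemize}

\subsection{First part of the proof}

\begin{lemma}\label{grid}
Let $K'\le2K$. On the scheme of a grid and $X$, every consistent family with all sizes at most $K'$ is induced by a measure of size at most $2K'$.
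\end{lemma}

\begin{proof}
Put $\kappa=(1-2\eta)^{-1}$ and $\theta=1/(18\ell^2N^2)$. Then $\kappa^{\ell(N+2)}\le1+\theta$.

\smallskip
\emph{(a) A bound on all sizes.} Consider any consistent family with all sizes at most $4K$. For $\tau$ of the form $\sigma$ or $(\sigma,z_i)$, with $\sigma$ a tag, let
\[
\beta(\tau)=\avg_{u\in U^\ell}|\mu_{(\Pi_u,\tau)}|,\qquad\beta=\beta(0).
\]
By (G1) and Lemma \ref{loss} i) and ii),
\[
|\mu_{(\Pi_u,\tau)}|\le|\mu_{(\Lambda_{j,u},\tau)}|\le\kappa\avg_{u_j\in U}|\mu_{(\Pi_u,\tau)}| .
\]
We use this first in direction $j$ and then in the other directions, and obtain
\begin{equation}\label{mix}
|\mu_{(\Lambda_{j,u},\tau)}|\le\kappa^\ell\beta(\tau)\qquad\text{for all }j\text{ and all }u\in(U')^\ell .
\end{equation}
By (G2) and \eqref{mix}, $\beta(\sigma,z_i)\le\kappa^\ell\beta(\sigma)$ for every tag $\sigma$. Hence
\[
\beta(\sigma^{(i)})\le\beta(\sigma^{(i-1)},z_i)\le\kappa^\ell\beta(\sigma^{(i-1)}),
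\]
and so $\beta(\sigma)\le\kappa^{\ell N}\beta$. Using \eqref{mix} once more, we get
\begin{equation}\label{all}
|\mu_V|\le(1+\theta)\beta\qquad\text{for every covered }V .
\end{equation}
For $u\in U^\ell$, let $\Delta_u=(1+\theta)\beta-|\mu_{\Pi_u}|$. These numbers are non-negative, and their average is $\theta\beta$.

\smallskip
\emph{(b) Reading messages.} Fix $u\in U^\ell$, and consider the $A=\ell N^2$ views
\[
W=(\Lambda_{j,u},\sigma_{u,l}^{(i-1)},z_i),\qquad1\le j\le\ell,\quad1\le l,i\le N .
\]
Each $w\in\supp\mu_{\Pi_u}$ has at least one preimage in $\supp\mu_W$. By \eqref{all}, at most $\Delta_u$ of them have more than one. Call $w$ \emph{good} if it has exactly one preimage for each of these $W$. All but at most $A\Delta_u$ elements of the support are good.

Let $w$ be good. Suppose that $V$ is a quotient of one of the $W$, and that $\Pi_u$ is a quotient of $V$. Then the part of $\mu_V$ lying over $w$ is a single label with mass $\mu_{\Pi_u}(w)$. In this way $w$ determines a value of each $z_i$, a value of each $\sigma_{u,l}^{(i)}$, and a label of each $\Lambda_{j,u}$. Let $z(w)\in M$ be the vector of the values of the $z_i$.

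The values of $\sigma_{u,l}^{(i-1)}$, $z_i$ and $\sigma_{u,l}^{(i)}$ come from a single label of some $W$, so they obey the linear relation between these three views. By induction on $i$, the value of $\sigma_{u,l}^{(i)}$ is $\sigma_{u,l}^{(i)}(z(w))$. For $i=N$ this value is also determined by $w$, because $\sigma_{u,l}$ is a quotient of $\Pi_u$. As this holds for all $l$, we have $\Pi_u(z(w))=w$. Thus the measure
\[
\nu_u=\sum_{w\text{ good}}\mu_{\Pi_u}(w)\,[z(w)]
\]
satisfies
\begin{equation}\label{fit}
|\nu_u|\le|\mu_{\Pi_u}|,\qquad|\Pi_{u*}\nu_u-\mu_{\Pi_u}|\le A\Delta_u .
\end{equation}

\smallskip
\emph{(c) Comparing two points.} Let $u,u'\in U^\ell$ agree outside direction $j$, and let $\Lambda=\Lambda_{j,u}=\Lambda_{j,u'}$. The good labels at $u$ determine distinct labels in $\supp\mu_\Lambda$. By \eqref{all}, these are all but at most $(A+1)\Delta_u$ elements of $\supp\mu_\Lambda$.

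If $w$ determines $\lambda$, then $\mu_{\Pi_u}(w)=\mu_\Lambda(\lambda)$, and $(\lambda,z_i(w))$ is the only label over $\lambda$ in the support of $\mu_{(\Lambda,z_i)}$. So the term of $\nu_u$ given by $w$ depends only on $\lambda$. The same holds at $u'$, and therefore
\[
|\nu_u-\nu_{u'}|\le(A+1)(\Delta_u+\Delta_{u'}).
\]
Now let $u,u'$ be independent and uniform in $U^\ell$, and pass from $u$ to $u'$ one entry at a time. Every intermediate point is uniform. Together with \eqref{fit}, this gives
\[
\avg_{u,u'}|\Pi_{u'*}\nu_u-\mu_{\Pi_{u'}}|\le\big(2\ell(A+1)+A\big)\theta\beta\le5\ell^2N^2\theta\beta\le\beta/3 .
\]
So for some $u$, subtracting the family induced by $\nu_u$ leaves a consistent family whose value of $\beta$ is at most $\beta/3$.

\smallskip
\emph{(d) Iteration.} Start from a family with sizes at most $K'$, so that $\beta\le K'$. After one subtraction the sizes are at most $2K'\le4K$. Hence \eqref{all} applies to the new family, and shows that its sizes are in fact at most $(1+\theta)\beta/3\le K'$. We can therefore repeat the step.

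Since $\beta$ is an integer multiple of $|U|^{-\ell}$, we reach $\beta=0$, and then the whole family vanishes by \eqref{all}. The sum of the subtracted measures induces the original family. Its size is at most $(1+\theta)K'(1+\frac13+\frac19+\cdots)\le2K'$.
\end{proof}

\subsection{Second part of the proof}

Suppose that $N\le k^{7/4}$. Let $b=\lfloor\eps k\rfloor$ and $\ell=\lceil N/b\rceil=O(k^{3/4})$. Cut $z$ into blocks $v_1,\dots,v_\ell\in\F_2^b$, padding the last one with zeros.

By Lemma \ref{cond} i), there is a $(6\ell N)^{-3}$-lossless family $(\varphi_a)_{a\in U}$ on $\F_2^k$ with $|U|\le k^c$, whose kernels have dimension at least $b$. Choose injective linear maps $g_a:\F_2^b\to\ker\varphi_a$, and put $g_{j,a}=g_a$ for all $j$.

Let $U'$ consist of $U$, the view $\chi$ and the hash maps of $M$. We regard each $\xi\in U'\setminus U$ as a map into $\F_2^k$, and write $\xi(z)=\sum_jg_{j,\xi}(v_j)$. Define
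\[
\Pi_u=\sum_ig_{i,u_i}(v_i),\qquad\Lambda_{j,u}=\Big(\sum_{i\ne j}g_{i,u_i}(v_i),\ v_j\Big).
\]
Property (G1) is Lemma \ref{loss} iv). This is an abstract form of a substitution used in \cite{HS}. Property (G2) holds with $u'=u$ and $j$ the block containing $z_i$.

Take $X=\emptyset$. By Lemma \ref{grid}, the scheme of this grid is rigid. It covers each $\xi=\Pi_{(\xi,\dots,\xi)}$. Its views have dimension at most $k+b+2\le(1+2\eps)k$, and their number is $k^{O(\ell)}=2^{O(k^{3/4}\log k)}$.

\subsection{Third part of the proof}

Suppose that $N>k^{7/4}$. Let $h$ be the least power of $2$ with $h\ge N^52^{\sqrt k}$, so that $\sqrt k\le\log h\le k$. Put
\[
D=\big\lceil\sqrt{N/\log h}\,\big\rceil,\qquad p=2\lceil k/\log h\rceil .
\]
Using a basis of $\F_h$ over $\F_2$, write the bits of $z$, padded with zeros, as a $D\times D$ matrix $Z$ over $\F_h$.

Let $(\Gamma_a)_{a\in U}$ be the $p\times D$ matrices given by Lemma \ref{cond} ii). Let $U'=U\cup(U\times\{1,\dots,D\})$, where $\Gamma_{(a,\alpha)}$ is $\Gamma_a$ with the $\alpha$-th unit row appended. Define a grid of order $2$ by
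\[
\Pi_u=\Gamma_{u_1}Z\,\Gamma_{u_2}^{\mathsf T},\qquad\Lambda_{1,u}=Z\,\Gamma_{u_2}^{\mathsf T},\qquad\Lambda_{2,u}=\Gamma_{u_1}Z .
\]
Property (G1) follows from Lemma \ref{loss} iii), since $(p+1)Dp/h\le N^2/h\le(12N)^{-3}$. For (G2), let $u=(a,a')$ and let $z_i$ lie in column $\alpha$ of $Z$. Then $Z\,\Gamma_{(a',\alpha)}^{\mathsf T}$ determines both $\Pi_u$ and $z_i$.

Let $X$ consist of $\chi$ and the hash maps of $M$, and let $\cW$ be the scheme of this grid and $X$. Then $|\cW|\le(N2^{\sqrt k})^c$. We have $(p+1)\log h\le5k$ and $D\le2\sqrt N\,k^{-1/4}$. So each view in $\cW$ has dimension at most
\[
10\sqrt N\,k^{3/4}+k+1\le12N^{13/14}\le N^{19/20}.
\]

For $W\in\cW$, we prescribe the following views of the space $W(M)$:
\begin{itemize}
\item for each $W'\in\cW$, the projection onto the common quotient of $W$ and $W'$, followed by any hash map of that quotient;
\item the members of $X$ that are quotients of $W$.
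\end{itemize}
There are at most $(N2^{\sqrt k})^c$ of them, each of dimension at most $k$. By induction on the dimension and Remark \ref{union}, they are covered by a rigid scheme $\Phi_W$ on $W(M)$ with views of dimension at most $(1+2\eps)k$. Let
\[
\Phi=\{V\circ W:\ W\in\cW,\ V\in\Phi_W\}.
\]
This scheme covers $X$.

We show that $\Phi$ is rigid. Take a consistent family on $\Phi$ with sizes at most $K$. Its restriction to $\Phi_W$ is induced by a measure $\nu_W$ on $W(M)$ of size at most $2K$.

Consider the images of $\nu_W$ and $\nu_{W'}$ on the common quotient of $W$ and $W'$. Each hash map of that quotient is covered both through $\Phi_W$ and through $\Phi_{W'}$. By consistency on $\Phi$, the two images agree under all these hash maps, so they are equal by \eqref{hash}. Thus $(\nu_W)$ is a consistent family on $\cW$.

By Lemma \ref{grid} with $K'=2K$, it is induced by a measure $\nu$ of size at most $4K$. This measure induces the given family on $\Phi$. Since $\Phi$ covers the hash maps of $M$, \eqref{hash} gives $|\nu|\le2K$.

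Finally, let $F(N)$ be the largest number of views produced for $J=1$ and dimension at most $N$. We have shown that
\[
F(N)\le(N2^{\sqrt k})^c\,F(N^{19/20}),\qquad F(k^{7/4})\le2^{O(k^{3/4}\log k)} .
\]
There are $O(\log k)$ levels, and the exponents $(19/20)^j$ sum to at most $20$. Hence
\[
F(N)\le N^{20c}\,2^{O(k^{3/4}\log k)}\le N^{20c}\,2^{k^{4/5}} .
\]
Every step consists of linear algebra and evaluations of the maps of Theorem \ref{guv}, so the running time is as claimed. This proves Proposition \ref{main-rigid}. \qed

\section{The circuit size of locators}\label{circuits}

In this section $q$ is fixed. A \emph{system} is a list of constraints on $z\in\F_2^N$, each involving at most three coordinates, together with a projection $y$ onto some of the coordinates. Let $\mathcal Z$ be the set of its solutions. The system is \emph{unambiguous} if $y$ is injective on $\mathcal Z$.

\subsection{One code for all instances}

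\begin{proposition}\label{code}
Let $0<\eps<1/2$. From an unambiguous system we can compute in polynomial time a matrix $H$ over $\F_q$ with $n$ columns, an integer $t\le n^\eps$, and a polynomial-time map $\bar y\mapsto\mathbf s(\bar y)$ with the following properties.
\begin{itemize}
\item[i)] Every non-zero vector in $\ker H$ has weight greater than $n^{1-\eps}$.
\item[ii)] For $z\in\mathcal Z$ there is a vector $e(z)$ of weight $t$ with $He(z)=\mathbf s(y(z))$, and $z$ can be computed from $e(z)$ in polynomial time.
\item[iii)] If $\bar y\notin y(\mathcal Z)$, no vector of weight at most $n^{1-\eps}$ has syndrome $\mathbf s(\bar y)$.
\end{itemize}
The length $n$ can be taken larger than any given constant.
\end{proposition}

\begin{proof}
We use Section \ref{rigid} with $\eps'=\e's/8$ in place of $\eps$, where $\eps'$ denotes one eighth of $\eps$. Let $\sigma\ge2$ bound both $N$ and the number of constraints, and let $k=\lceil c_0\log\sigma\rceil$ for a large constant $c_0$. Let $(\psi_a)$ be the hash maps of $M=\F_2^N$, and $(\psi'_a)$ those of $y(M)$. For a constraint $G$, let $z_G$ be the coordinates that it involves.

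We apply Proposition \ref{main-rigid} to the views $z_i$, $(\psi_a,z_G)$ and $\psi'_a\circ y$. For large $c_0$, we obtain a rigid scheme $\Phi$ with $t=|\Phi|\le2^{\eps'k}$ views.

A family on $\Phi$ is a vector over $\F_q$, with one coordinate for each label of each view. We add coordinates that are forced to be zero, so that the length becomes $n=\lceil2^{(1+3\eps')k}\rceil$. Then $t\le n^\eps$ and $K\ge n^{1-\eps}$. The remaining rows of $H$ compute:
\begin{itemize}
\item[(1)] the linear forms that express consistency;
\item[(2)] the masses of $\mu_{(\psi_a,z_G)}$ at the labels whose part $z_G$ violates $G$;
\item[(3)] the masses of $\mu_{\psi'_a\circ y}$ at all labels.
\end{itemize}
For (2) and (3), each measure is read from a fixed member of $\Phi$ covering the view. Let $\mathbf s(\bar y)$ be $([\psi'_a(\bar y)])_a$ on the rows (3), and zero on all other rows. Let $e(z)$ be the family induced by $[z]$. Then ii) holds, since the views $z_i$ are covered.

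Now take a vector of weight at most $K$ whose syndrome is zero outside the rows (3). By rigidity, it is induced by a measure $\nu$ with $|\nu|\le2K$. Let $\nu_G$ be the restriction of $\nu$ to the points that violate $G$. By (2), $\psi_{a*}\nu_G=0$ for all $a$, so $\nu_G=0$ by \eqref{hash}. Hence $\nu$ is supported on $\mathcal Z$.

If the syndrome is zero, then $y_*\nu=0$ by (3) and \eqref{hash}. Since $y$ is injective on $\mathcal Z$, we get $\nu=0$, which proves i). If the syndrome is $\mathbf s(\bar y)$, the same argument gives $y_*\nu=[\bar y]$. So $\bar y\in y(\mathcal Z)$, which proves iii).
\end{proof}

\begin{corollary}\label{bdd}
Fix $0<\eps<1$. Given $H$, $\mathbf s$ and $t$, with the promise that $\ker H$ has length $n$ and distance $d>tn^{1-\eps}$, consider the problem of deciding whether $\mathbf s$ is the syndrome of an error of weight at most $t$. Satisfiability of circuits with at most one satisfying input reduces to this problem in deterministic polynomial time. In particular, the problem is NP-hard under randomized reductions.
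\end{corollary}

\begin{proof}
Let $z$ list the values of the wires. The constraints describe the gates and require the output to be $1$, and $y$ is the empty projection. Apply Proposition \ref{code} with $\eps/2$. For the last statement, first apply the reduction of Valiant and Vazirani \cite{VV}. It preserves unsatisfiability, and with inverse-polynomial probability it turns a satisfiable circuit into one with exactly one satisfying input.
\end{proof}

\subsection{Passing to good codes}

Let $\mathsf h_q$ be the $q$-ary entropy function.

\begin{lemma}\label{good}
Fix $0<\delta<1-1/q$ and $0<\eps<1/2$. Let $C\subset\F_q^n$ be a linear code whose non-zero words have weight greater than $n^{1-\eps}$, with $n$ large. There are an integer $n'$ with $n\le n'=O(n)$, an $n'\times n$ matrix $G$ and a linear code $C'\supset G(C)$ such that:
\begin{itemize}
\item $G$ is injective on $C$, and its columns have weight $O(n^\eps)$;
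\item $C'$ has distance at least $\delta n'$ and dimension at least $(1-\mathsf h_q(\delta))n'$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $A$ such that $\delta'=(1-1/q)(1-e^{-A})>\delta$. Let the entries of $G$ be independent, each being a uniform element of $\F_q$ with probability $An^{\eps-1}$, and zero otherwise.

For a non-zero $v\in C$, the coordinates of $Gv$ are independent, and each is non-zero with probability at least $\delta'$. By Hoeffding's inequality, $Gv$ has weight less than $\delta n'$ with probability at most $\exp(-2(\delta'-\delta)^2n')$. This is less than $q^{-n}/2$ when $n'$ is a large constant multiple of $n$. By Chernoff's bound, with probability $1-o(1)$ all columns have weight at most $2An^{\eps-1}n'$. So there is a matrix $G$ with such columns that maps every non-zero word of $C$ to a word of weight at least $\delta n'$.

Let $C'$ be maximal among the linear codes of distance at least $\delta n'$ that contain $G(C)$. Every vector is at distance less than $\delta n'$ from $C'$, since otherwise it could be adjoined. Hence $|C'|\,q^{\mathsf h_q(\delta)n'}\ge q^{n'}$.
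\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Fix $q$, $0<\eps<1$ and $0<\delta<1-1/q$. The following statements are equivalent.
\begin{itemize}
\item[a)] There is a constant $c$ such that every affine-variety code over $\F_q$, of length $n$ and in $m$ variables, has locators of circuit size at most $(n+m)^c$ for every $t<d/2$.
\item[b)] There is a constant $c$ such that, for large $n$, every affine-variety code over $\F_q$ of length $n$ with
\[
d\ge\delta n,\qquad\dim C\ge(1-\mathsf h_q(\delta))n,\qquad m=\lceil\log_q(n+1)\rceil
\]
has locators of circuit size at most $n^c$ for $t=\lceil n^\eps\rceil$ errors.
\item[c)] Statement \textup{(Inv)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly a) implies b).

We prove that c) implies a). Encode vectors of $\F_q^n$ by bit strings. Send a string that encodes an error of weight at most $t$ to the bit $0$ followed by its syndrome. Send any other string to the bit $1$ followed by the string itself. Pad the outputs to a common length. This map is injective because $2t<d$, and it has a circuit of size polynomial in $n$. A left inverse gives a decoder, and Proposition \ref{dec} gives the locators.

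We prove that b) implies c). Let $f$ be injective and computed by a circuit of size $\sigma$. Let $z$ list the values of the wires, let the constraints describe the gates, and let $y$ be the projection onto the outputs. This system is unambiguous.

Apply Proposition \ref{code} with $\eps/3$, and then Lemma \ref{good} to $C=\ker H$. We obtain $G$ and a code $C'$ whose length $n'$ is polynomial in $\sigma$. For every solution $z$, the vector $Ge(z)$ has weight $O(n^{2\eps/3})$, which is at most $(n')^\eps$ for large $n$. Represent $C'$ as an affine-variety code on $n'$ points of $\F_q^m$, with $m=\lceil\log_q(n'+1)\rceil$. At least one point is left to serve as the ghost point. By b) and Proposition \ref{dec}, $C'$ has a decoder of polynomial size for $\lceil(n')^\eps\rceil$ errors.

Suppose that we are given $\bar y=y(z)$. By linear algebra we find $w$ with $Hw=\mathbf s(\bar y)$. Then $v=w-e(z)$ lies in $C$, and
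\[
Gw=Gv+Ge(z),\qquad Gv\in C' .
\]
From the syndrome of $Gw$, the decoder returns $Ge(z)$, and so we know $Gv$. Since $G$ is injective on $C$, a linear map recovers $v$. This gives $e(z)$, then $z$, and in particular the input of $f$. The matrices and the decoder do not depend on $\bar y$, so this is a left inverse of size polynomial in $\sigma$.
\end{proof}

\begin{remark}
The answer to a) is therefore the same for all finite fields, and it is negative unless $\mathrm{UP}\subset\mathrm{P/poly}$.

The range in b) is as small as can be expected. For $t=n^{o(1)}$, Theorem \ref{exist} gives locators of size $2^{n^{o(1)}}$. A polynomial reduction to that range would thus invert every injective map by circuits of size $2^{\sigma^{o(1)}}$.
\end{remark}

\section{Hermitian codes}\label{herm}

Let $q=q_0^2\ge9$. The Hermitian curve $x_1^{q_0+1}=x_2^{q_0}+x_2$ has $n=q_0^3$ affine points over $\F_q$, with $q_0$ of them over each value of $x_1$. Let $C=C^\perp(I,L)$ be a code on these points, where the basis of $L$ consists of monomials. The ghost point is arbitrary.

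Since $B\le(nq)^t=q^{5t/2}$, Theorem \ref{exist} gives locators with at most $t^2q^{5t/2}+1$ terms each, and of degree at most $(q-1)(5t/2+\log_qt)$ in $S$. We now bound every set of locators from below.

\begin{theorem}\label{hermitian}
Let $\cL_1,\cL_2$ be any locators of $C$ for $t$ errors. Then $\cL_1$ has at least $2^{\lfloor t/3\rfloor}$ terms. If $t\le q-4$, then $\cL_1$ has at least
\[
\Big(\frac{q-1}3\Big)^{\lfloor t/3\rfloor}
\]
terms, and its degree in $S$ is at least $(q-1)t$.
\end{theorem}

\begin{proof}
Let $\ell=2$ if $q$ is odd, and $\ell=3$ if $q$ is even, so that $\ell$ divides $q-1$. Let $\omega\in\F_q$ have order $\ell$. The map $\gamma(x_1,x_2)=(\omega x_1,\omega^{q_0+1}x_2)$ preserves the curve. Since $b_\rho$ is a monomial, $b_\rho\circ\gamma=\omega^{c_\rho}b_\rho$ for some $c_\rho$.

Let $\xi$ be the first coordinate of the ghost point. At least $(q-4)q_0>t$ points of the curve lie in orbits of $\gamma$ whose first coordinates avoid $0$ and $\xi$. These orbits have size $\ell$. Among these points, choose a set $T$ of $t$ points made of $g=\lfloor t/\ell\rfloor$ orbits, those of $R_1,\dots,R_g$, and $t-\ell g$ further points. If $t\le q-4$, we can choose $T$ with distinct first coordinates, and we do so.

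Put $F(S)=\cL_1(S,\xi)$. It has no more terms than $\cL_1$. For an error supported in $T$, $F$ is non-zero exactly when all $t$ error values are non-zero, since $\xi$ is a root of $\cL_1$ exactly when $P_0\in E(\mathbf s)$.

For $\alpha,\alpha'\in\F_q^g$, consider the error with value $\alpha_i+\omega^j\alpha_i'$ at $\gamma^j(R_i)$, and value $1$ at the further points. Up to an additive constant, its syndrome $s_\rho$ is
\[
\sum_ib_\rho(R_i)\sum_{j=0}^{\ell-1}\omega^{jc_\rho}(\alpha_i+\omega^j\alpha'_i).
\]
This depends on $\alpha$ only if $c_\rho\equiv0$, and on $\alpha'$ only if $c_\rho\equiv-1\pmod\ell$. So no $s_\rho$ depends on both. The values of a monomial in $S$ therefore form a matrix of rank at most one, with rows indexed by $\alpha$ and columns by $\alpha'$. It follows that the number of terms of $F$ is at least the rank of the matrix $\mathcal M$ of its values.

We have $\prod_j(\alpha_i+\omega^j\alpha'_i)=\alpha_i^\ell-(-\alpha'_i)^\ell$. Hence $\mathcal M(\alpha,\alpha')\ne0$ exactly when $\alpha_i^\ell\ne(-\alpha'_i)^\ell$ for all $i$. The submatrix with $\alpha,-\alpha'\in\{0,1\}^g$ has exactly one non-zero entry in each row and column. Its rank is $2^g$, which proves the first bound.

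Suppose now that $t\le q-4$. When all error values are non-zero, $\cL_1(\mathbf s,x_1)$ is monic of degree $t$ and has the $t$ first coordinates of $T$ as its roots. So all non-zero values of $F$ on errors supported in $T$ equal the same constant $\lambda$. Then $\mathcal M$ is $\lambda$ times the $g$-th Kronecker power of the $q\times q$ indicator matrix of $a^\ell\ne(-a')^\ell$. That matrix contains the all-ones matrix minus the identity, of order $(q-1)/\ell+1$, so its rank is at least $(q-1)/\ell$. Thus $\mathcal M$ has rank at least $((q-1)/\ell)^g$, which proves the second bound.

Finally, as a function of the error values $e_1,\dots,e_t$ on $T$, $F$ equals $\lambda\prod e_j^{q-1}$. Every polynomial representing this function has degree at least $(q-1)t$. The syndromes are linear in the $e_j$, so $\deg F\ge(q-1)t$.
\end{proof}

For $3\le t\le q-4$, the least degree of Hermitian locators is therefore $\Theta(qt)$, and their least number of terms is $q^{\Theta(t)}=n^{\Theta(t)}$. In particular, the two bounds of Theorem \ref{exist} cannot be improved in general beyond a constant factor in the degree and in the exponent.

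\section{Conclusions and open problems}\label{conc}

Locators always exist with the bounds of Theorem \ref{exist}. They are not sparse for Hermitian codes once $t$ is unbounded. They have polynomial-size circuits for all codes exactly when (Inv) holds. Our lower bound on circuit size is conditional, and an unconditional one would prove $\mathrm{NP}\not\subset\mathrm{P/poly}$.

Density and cost of evaluation can be far apart. One-point Hermitian codes can be decoded in polynomial time up to half the designed distance \cite{FR}. By Proposition \ref{dec}, in that range they have locators with polynomial-size circuits, in spite of Theorem \ref{hermitian}. So compact formulas for these locators, as sought in \cite{MOS}, cannot be sums of few monomials.

The codes of Section \ref{circuits} need not be cyclic, and our two bounds for Hermitian codes differ by a factor $\log q$ in the exponent when $t$ is much larger than $q$. This leaves two questions.

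\begin{problem}
Decide whether polynomial-size locators for all cyclic codes would imply (Inv).
\end{problem}

\begin{problem}
Find the order of growth of the logarithm of the least number of terms of Hermitian locators when $t>q$.
\end{problem}

\end{document}
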